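\documentclass[12pt,reqno]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\rep}{\sqrt{\varepsilon}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dx}{\partial_x}
\newcommand{\dy}{\partial_y}
\newcommand{\dz}{\partial_z}
\newcommand{\dt}{\partial_t}
\newcommand{\dT}{\partial_T}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\fiel}{\mathbf{u}}
\newcommand{\pop}{\mathbf{N}}
\newcommand{\coh}{\mathbf{C}}
\newcommand{\sol}{\mathbf{U}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ini}{{\rm in}}
\newcommand{\app}{{\rm app}}
\newcommand{\wa}{w_{\rm a}}
\newcommand{\ca}{c_{\rm a}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\fin}{\hfill$\square$\par\medskip}

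\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{rem}[lemma]{Remark}

\title{From the Maxwell-Bloch model with relaxations to the
Schr\"odinger-Boltzmann system: a short proof of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Maxwell-Bloch model couples a classical electromagnetic field to the
density matrix of a medium with finitely many energy levels. Castella and
Dumas showed that, at high frequency and weak coupling, and with fast
relaxation of the coherences, it reduces to a Schr\"odinger equation for the
field and a Boltzmann equation for the populations.

\medskip

We give a short proof of their theorem. We divide the coherences by the
coupling constant and measure them in $L^1$ in time. Stability then follows
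from Gronwall's lemma, and the leading profile alone is an accurate enough
approximate solution. Convergence to this profile needs no corrector, no
Diophantine condition, no polarization of the data and no extra derivative.
The same argument gives the known rate in the Transverse Magnetic case.
\end{abstract}

\tableofcontents

\section{Introduction}

In the Maxwell-Bloch description of a laser beam crossing a medium, the field
obeys Maxwell's equations and the atoms are represented by a density matrix.
The diagonal of this matrix holds the \emph{populations} of the energy
levels, and its other entries are the \emph{coherences}. Two reductions of
the model are classical. At high frequency, the envelope of the field solves
a Schr\"odinger equation. When the coherences relax quickly, they can be
eliminated, and the populations solve a rate (or Boltzmann) equation.

The first reduction belongs to diffractive optics, see \cite{DJMR95},
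\cite{JMR98}, \cite{Lan98}, and \cite{BBCNT04} for three-level atoms. The
second is justified in \cite{BFCD04} and \cite{BFCDG04} for a prescribed
field. Castella and Dumas \cite{CD10} carried out both at once for the
coupled system, and theirs is the only earlier proof that we know. It rests
on a three-scale WKB expansion with an initial layer. Two correctors are
built to make the residual small, and an energy estimate concludes. Building
the correctors is most of the work: it involves small divisors, the
resonances between field and atoms, and the average operators of
\cite{Lan98}.

\medskip

We propose a proof that does without this construction. After a rescaling of
the coherences, the model becomes a slow-fast system in the sense of Tikhonov
\cite{Tik52}. The fast unknown is initially large, but it enters the
equations affinely, so that only its integral in time matters. The resulting
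stability estimate asks only that the residual be small in Duhamel's formula.
The leading profile already has this property.

The tools are classical. We take from \cite{CD10} the limit system, the
cancellation in the source of the mean field, and the observation that the
initial layer is small once integrated in time. As there, we use the singular
system of \cite{JMR95}. Averaging along the fast linear group is the
filtering method of Schochet \cite{Sch94}. Avoiding small divisors at leading
order by a density argument goes back at least to \cite{JMR94} and
\cite{JMR95}. Exact and Schr\"odinger groups are compared through Duhamel's
formula in \cite{CL09}, for instance. Lastly, we remove the travelling mean
field from the nonlinear terms by dispersion, as is done for acoustic waves
in \cite{Uka86}. Our contribution is the way these tools are combined, and
the weaker hypotheses that result.

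\section{Presentation of the results}

\subsection{The model and its scaling}

The unknowns are the field $\fiel=(B,E)$, a diagonal $N\times N$ matrix
$\pop$ (populations) and an off-diagonal one $\coh$ (coherences). They depend
on $t\geq0$ and $(x,y,z)\in\R^3$, and may be complex. For $0<\ep\leq1$, the
scaled system of \cite{CD10} is
\begin{equation}\label{MB}
\left\{
\begin{aligned}
&\dt B+\curl_\ep E=0,\\
&\dt E-\curl_\ep B=\Tr\Big(\Gamma\Big(\frac1\rep\Lambda\coh
 -i[E\cdot\Gamma,\coh+\pop]-\rep\,W\sharp\pop\Big)\Big),\\
&\dt\coh=-\frac1\ep\Lambda\coh
 +\frac i\rep[E\cdot\Gamma,\coh+\pop]_{\rm od},\\
&\dt\pop=\frac i\rep[E\cdot\Gamma,\coh]_{\rm d}+W\sharp\pop .
\end{aligned}
\right.
\end{equation}
Here $\curl_\ep=(\dx,\dy/\rep,\dz/\rep)\times{}$, and the subscripts d and od
select diagonal and off-diagonal parts. The dipolar operator $\Gamma$ is a
triple of constant Hermitian matrices, and $\pop\mapsto W\sharp\pop$ is a
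constant linear map on diagonal matrices. The operator $\Lambda$, written
$i\Omega_\gamma$ in \cite{CD10}, multiplies the entry $(n,n')$ by
$\gamma+i\omega(n,n')$. The number $\gamma>0$ is the relaxation rate, and
$\omega(n,n')\in\R$ is the difference of two energy levels, possibly zero.

We write $w=(\fiel,\pop)$ and $\sol=(w,\coh)$. We fix $k\in\R^d$ with
$\Q$-independent coordinates, and consider initial data
\begin{equation}\label{data}
\sol^\ep(0,x,y,z)=(\cU_\ini+\delta^\ep)(x,y,z,kx/\ep),
\qquad \cU_\ini=(w_\ini,\coh_\ini),
\end{equation}
where $\cU_\ini$ and $\delta^\ep$ belong to
$$H=H^s(\R^3_{x,y,z}\times\T^d_\theta),\qquad s>(3+d)/2 .$$
The space $H$ is an algebra. Its norm $\|\cdot\|$ is defined by the Fourier
transform, with the Hermitian norm on the values. The torus
$\T^d=(\R/2\pi\Z)^d$ carries its normalized measure. The letter $K$ denotes
constants independent of $\ep$.

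\subsection{Description of the results}

\paragraph{Convergence to the leading profile.}
Let $[0,t_\star]$ be any interval on which the Schr\"odinger-Boltzmann system
has a solution, and let $\|\delta^\ep\|\to0$. {\bf Theorem~\ref{ThStab}}
states that, for small $\ep$, the solution of \eqref{MB}, \eqref{data} exists
on $[0,t_\star]$ in the form
\begin{equation}\label{trace}
\sol^\ep(t,x,y,z)=\cU^\ep(t,x,y,z,kx/\ep),
\end{equation}
and that $\cU^\ep$ differs from the leading profile by $o(1)$ in $H$,
uniformly in time.

\paragraph{The theorem of Castella and Dumas.}
The main theorem of \cite{CD10} (Theorem~5.2 there) assumes in addition that
$s>(3+2d)/2$, that $k$ is Diophantine, that $\cU_\ini\in H^\infty$, and that
the nonresonant entries of $\coh_\ini$ vanish. Its approximate solution
includes the two correctors. We recover it in {\bf Corollary~\ref{CorCD}}, by
checking that these correctors contribute $o(1)$.

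\begin{rem}\label{RemRead}
Two points in the wording of \cite[Theorem 5.2]{CD10} have to be corrected,
because they already fail at $t=0$.

(i) Convergence in $L^\infty$ is stated there for the derivatives
$\partial^\mu_{x,y,z}$ of the error. These must be taken before the
substitution $\theta=kx/\ep$, or else $\dx$ must be replaced by $\ep\dx$.
Indeed, for zero profiles and $\delta^\ep=\rep\,a(x,y,z)\sin\theta^1$, with
$a\neq0$ a Schwartz function, the $x$-derivative of the initial error has
size $1/\rep$. The argument in \cite{CD10} is an estimate of the profiles in
$H$. We prove convergence in that norm, which gives both readings.

(ii) The substitution $\theta=kx/\ep$ maps $H$ only into $H^{s-d/2}(\R^3)$.
We show that the solution is continuous in $H^s(\R^3)$ whenever its initial
value lies in that space.
\end{rem}

\subsection{Outline of the paper}

Section~\ref{SecLimit} rescales the coherences and defines the limit system.
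Section~\ref{SecScales} contains three elementary lemmas, one for each time
scale. Section~\ref{SecCV} proves convergence. Section~\ref{SecTM} gives the
rate $\mathcal O(\rep)$ in the Transverse Magnetic case. No lemma or estimate
of \cite{CD10} is used.

\section{Formulating the limit system}\label{SecLimit}

\subsection{Slow and fast unknowns}

For $p\in\R^3$, let $A(p)=p_1A_x+p_2A_y+p_3A_z$ be the real symmetric matrix
$(B,E)\mapsto(p\times E,-p\times B)$. For $p\neq0$ we have
$$A(p)=\sum_{j=0,\pm1}j\,|p|\,P_j(p),$$
where the spectral projectors $P_j$ are smooth and positively homogeneous of
degree zero. We set
$$M=A_y\dy+A_z\dz,\qquad
L_\ep=\frac1\ep A_x\,k\cdot\partial_\theta+\frac1\rep M+A_x\dx .$$
When applied to $w=(\fiel,\pop)$, the matrices $A(p)$ act as zero on $\pop$.

We look for a solution of the form \eqref{trace}, with $\cU^\ep=(w,\coh)$,
and we put $$\coh=\rep\,c .$$
Replacing $\dx$ by $\dx+\ep^{-1}k\cdot\partial_\theta$ in \eqref{MB} gives
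\begin{equation}\label{SF}
\left\{
\begin{aligned}
\dt w+L_\ep w&=f(w,c)+\rep\,g(w,c),\\
\ep\,\dt c+\Lambda c&=q(w)+\rep\,h(w,c).
\end{aligned}
\right.
\end{equation}
Here $q(w)=i[E\cdot\Gamma,\pop]$, which is off-diagonal,
$h(w,c)=i[E\cdot\Gamma,c]_{\rm od}$, and, in the components $(B,E,\pop)$,
\begin{align*}
f(w,c)&=\big(0,\ \Tr\big(\Gamma(\Lambda c-q(w))\big),\
 i[E\cdot\Gamma,c]_{\rm d}+W\sharp\pop\big),\\
g(w,c)&=\big(0,\ -\Tr\big(\Gamma(i[E\cdot\Gamma,c]+W\sharp\pop)\big),\
 0\big).
\end{align*}
These maps are polynomial, and \emph{affine in $c$}.

Let $S_\ep(t)=e^{-tL_\ep}$, a unitary group on $H$, and set
$$I_\ep F(t)=\int_0^tS_\ep(t-t')F(t')\dd t',\qquad
J_\ep F(t)=\int_0^{t/\ep}e^{-\tau\Lambda}F(t-\ep\tau)\dd\tau .$$
Solutions are always meant in the mild sense, so that \eqref{SF} stands for
\begin{equation}\label{mild}
w=S_\ep(t)w(0)+I_\ep(f+\rep\,g),\qquad
c=e^{-t\Lambda/\ep}c(0)+J_\ep(q+\rep\,h).
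\end{equation}
We write $|F|_{p,t}$ for the norm in $L^p(0,t;H)$, and
$|F|_p=|F|_{p,t_\star}$. Since $e^{-\tau\Lambda}$ has norm $e^{-\gamma\tau}$,
\begin{equation}\label{IJ}
|I_\ep F|_{\infty,t}\leq|F|_{1,t},\qquad
|J_\ep F|_{p,t}\leq\gamma^{-1}|F|_{p,t}\quad(p=1,\infty).
\end{equation}

\subsection{The leading profile}\label{SecProfile}

Let $(\xi,\eta,\beta)\in\R\times\R^2\times\Z^d$ be dual to
$(x,(y,z),\theta)$. We define three commuting, strongly continuous unitary
groups on $H$, with parameters $\varphi\in\T^d$, $T\in\R$ and $t\in\R$, by
their symbols:
$$
\renewcommand{\arraystretch}{1.7}
\begin{array}{c|ccc}
 &R(\varphi)&Z(T)&e^{-tD}\\ \hline
\beta\neq0&\exp(i(\beta\cdot\varphi)A_x)&{\rm Id}&
\exp\big(-it\big(\xi+\frac{|\eta|^2}{2k\cdot\beta}\big)A_x\big)\\
\beta=0&{\rm Id}&\exp(-iTA(0,\eta))&{\rm Id}
\end{array}
$$
They describe the fast oscillations, the transverse motion of the mean field
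(the mode $\beta=0$ of $\fiel$), and paraxial propagation. All three leave
$\pop$ unchanged.

We split $w_\ini=v_\ini+m_\ini$, where $m_\ini$ is the travelling part of the
mean field. It has no population component, and its Fourier transform is
${\bf 1}_{\beta=0}\,(P_1+P_{-1})(0,\eta)\,\widehat\fiel_\ini$. Thus
$Z(T)v_\ini=v_\ini$. We put $m(T)=Z(T)m_\ini$.

For $v\in H$, define
\begin{align}
\label{cv}
c[v](\varphi)&=\int_0^\infty e^{-\tau\Lambda}
 q\big(R(\varphi+k\tau)v\big)\dd\tau
 =(\Lambda-k\cdot\partial_\varphi)^{-1}q(R(\varphi)v),\\
\label{Fv}
\cF(v)&=\int_{\T^d}R(-\varphi)\,f\big(R(\varphi)v,c[v](\varphi)\big)
 \dd\varphi .
\end{align}
The map $(v,\varphi)\mapsto c[v](\varphi)\in H$ is continuous, and $\cF$ is
Lipschitz on bounded subsets of $H$. By Picard's theorem, the
\emph{Schr\"odinger-Boltzmann system}
\begin{equation}\label{SB}
v(t)=e^{-tD}v_\ini+\int_0^te^{-(t-t')D}\cF(v(t'))\dd t'
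\end{equation}
has a unique maximal solution, continuous in $H$. We fix any $t_\star>0$
smaller than its lifespan.

By \eqref{cv}, $\Lambda c[v](\varphi)-q(R(\varphi)v)$ has zero average in
$\varphi$. Since $R(\varphi)$ is the identity on the mode $\beta=0$, the mean
field of $\cF(v)$ vanishes. In particular,
\begin{equation}\label{ZF}
Z(T)\cF(v)=\cF(v).
\end{equation}

Our approximate solution is
\begin{equation}\label{approx}
\begin{gathered}
\wa(t)=R(-kt/\ep)v(t)+m(t/\rep),\qquad \ca(t)=c[v(t)](-kt/\ep),\\
\cU^\ep_{\rm a}(t)=\big(\wa(t),\,e^{-t\Lambda/\ep}\coh_\ini\big).
\end{gathered}
\end{equation}
These functions are bounded in $H$, uniformly in $\ep$ and
$t\in[0,t_\star]$.

\paragraph{The limit system in Fourier modes.}
Write $(\fiel,\pop)=R(\varphi)v$ and $c=c[v]$. Let $\pi_j=P_j(e_1)$, with
$e_1=(1,0,0)$, and denote Fourier coefficients in $(\theta,\varphi)$ by
subscripts. On the field, the symbol of $R(\varphi)$ is
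$\sum_je^{ij\beta\cdot\varphi}\pi_j$. Hence $\fiel$ consists of a mean, which
is constant in time, and of modes
$\fiel_{\beta,j\beta}=\pi_j\fiel_{\beta,j\beta}$ with $\beta\neq0$ and
$j=0,\pm1$. Equation \eqref{SB} reads
\begin{align*}
\Big(\dt+j\dx-\frac{ij}{2k\cdot\beta}\Delta_{y,z}\Big)\fiel_{\beta,j\beta}
&=\pi_j\Big(0,\Tr\big(\Gamma(\Lambda c-i[E\cdot\Gamma,\pop])\big)
 \Big)_{\beta,j\beta},\\
\dt\pop&=W\sharp\pop+\int_{\T^d}i[E\cdot\Gamma,c]_{\rm d}\dd\varphi,
\end{align*}
with $c=i(\Lambda-k\cdot\partial_\varphi)^{-1}[E\cdot\Gamma,\pop]$. Together
with $(\dT+M)m=0$, these are the equations of \cite[Theorem 4.15]{CD10}, with
the same initial data. The variables $(\theta,\varphi)$ are called
$(\theta_0,\theta_1)$ there, and $m$ is called $\fiel^0_{0,+}+\fiel^0_{0,-}$.
The leading field and populations of \cite{CD10} are therefore
\begin{equation}\label{w0}
w^0=(\fiel^0,\pop^0)=R(\varphi)v(t)+m(T).
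\end{equation}

\section{Analysis of the three time scales}\label{SecScales}

\subsection{Slow scale: diffraction}

\begin{lemma}\label{LemGroup}
Let $G_\ep(t)=e^{-tD}R(-kt/\ep)Z(t/\rep)$. Then
$\|S_\ep(t)a-G_\ep(t)a\|\to0$ as $\ep\to0$, uniformly for $t\in[0,t_\star]$
and $a$ in a compact subset of $H$.
\end{lemma}

\pf Both operators are unitary Fourier multipliers, and both fix $\pop$. By
dominated convergence, it suffices to show that the difference of their
symbols tends to zero at almost every frequency, uniformly in $t$.

For $\beta\neq0$, put $\lambda=k\cdot\beta\neq0$ and
$\nu=(\ep\xi,\rep\,\eta)/\lambda$. The two symbols are
$$\sum_je^{-ijt\lambda|e_1+\nu|/\ep}P_j(e_1+\nu)
\quad\text{and}\quad
\sum_je^{-ijt(\lambda/\ep+\xi+|\eta|^2/(2\lambda))}P_j(e_1).$$
Since $|e_1+\nu|=1+\nu_1+(\nu_2^2+\nu_3^2)/2+\mathcal O(|\nu|^3)$, they
differ by at most
\begin{equation}\label{symb}
K\big(|\nu|+|\lambda|\,|\nu|^3/\ep\big)
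\leq K\rep\,\Big(\frac{|(\xi,\eta)|}{|\lambda|}
+\frac{|(\xi,\eta)|^3}{\lambda^2}\Big).
\end{equation}
The constant does not depend on the frequency, the bound being trivial for
$|\nu|\geq1/2$.

For $\beta=0$ and $\eta\neq0$, the symbol of $S_\ep(t)$ is
$\sum_je^{-ijt|(\xi,\eta/\rep)|}P_j(\rep\,\xi,\eta)$. It remains to note that
$P_j(\rep\,\xi,\eta)\to P_j(0,\eta)$ and
$|(\xi,\eta/\rep)|-|\eta|/\rep\to0$.
\fin

\subsection{Fast scale: averaging}

\begin{lemma}\label{LemAv}
Let $F\in\mathcal C([0,t_\star]\times\T^d;H)$ satisfy
$\int_{\T^d}R(-\varphi)F(t,\varphi)\dd\varphi=0$ for all $t$, and put
$F^\ep(t)=F(t,-kt/\ep)$. Then $|I_\ep F^\ep|_\infty\to0$.
\end{lemma}

\pf Apply Fej\'er's theorem to $R(-\varphi)F$ and smooth the coefficients.
This shows that $F$ is a uniform limit of finite sums of terms
$$e^{i\alpha\cdot\varphi}R(\varphi)a(t),\qquad
\alpha\in\Z^d\setminus\{0\},\quad a\in\mathcal C^1([0,t_\star];H^{s+1}).$$
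By \eqref{IJ}, we may assume that $F$ is one such term. Let $[a]$ be the norm
of $a$ in the above space. The time derivative of $R(-kt/\ep)$ cancels the
first term of $L_\ep$, so that
$$(\dt+L_\ep)F^\ep=-\frac{i\,k\cdot\alpha}\ep F^\ep+\mathcal O([a]/\rep)
\quad\text{in }H.$$
Apply $I_\ep$. The left-hand side becomes
$F^\ep(t)-S_\ep(t)F^\ep(0)=\mathcal O([a])$, whence
\begin{equation}\label{ibp}
|I_\ep F^\ep|_\infty\leq K\rep\,[a]/|k\cdot\alpha| .
\end{equation}
As $k\cdot\alpha\neq0$, the lemma follows.
\fin

\subsection{Intermediate scale: dispersion of the mean field}

\begin{lemma}\label{LemDisp}
We have $\|a\,m(T)\|\to0$ as $T\to\infty$, uniformly for scalar functions $a$
in a compact subset of $H$.
\end{lemma}

\pf Since $H$ is an algebra and $\|m(T)\|$ is constant, we may fix $a$. Write
$\widehat m(T)=\sum_{j=\pm1}e^{-ijT|\eta|}\widehat m_j(\xi,\eta)$, with
$m_j\in H^s(\R^3)$. Up to a constant, the Fourier transform of $a\,m(T)$ is
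$$\sum_{j=\pm1}\int_{\R^3}e^{-ijT|\eta'|}\,\widehat m_j(\xi',\eta')\,
\widehat a(\xi-\xi',\eta-\eta',\beta)\dd\xi'\dd\eta' .$$
The integrands are in $L^1$. By the Riemann-Lebesgue lemma in the radial
variable $|\eta'|$, this expression tends to zero at each $(\xi,\eta,\beta)$.
It is dominated by $\sum_j|\widehat m_j|*|\widehat a|$, which is the Fourier
transform of an element of the algebra $H$. Dominated convergence concludes.
\fin

\section{Convergence}\label{SecCV}

\subsection{The residual}

We measure how well $(\wa,\ca)$ solves \eqref{mild} by
$$r_\ep=\big|\wa-S_\ep(\cdot)w_\ini-I_\ep f(\wa,\ca)\big|_\infty
+\big|\ca-J_\ep q(\wa)\big|_1 .$$

\begin{prop}\label{PropRes}
We have $r_\ep\to0$ as $\ep\to0$.
\end{prop}

\pf Put $v^\ep(t)=R(-kt/\ep)v(t)$, so that $\wa=v^\ep+m(t/\rep)$.

\emph{First step: removing the travelling mean field.}
The components of $q(\wa)-q(v^\ep)$ and of $f(\wa,\ca)-f(v^\ep,\ca)$ are
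linear combinations of components of $a\,m(t/\rep)$, where $a$ is a
population of $v(t)$ or an entry of $\ca(t)$. These $a$ stay in a fixed
compact subset of $H$, because $[0,t_\star]\times\T^d$ is compact. By
Lemma~\ref{LemDisp}, both differences tend to zero for each $t>0$. Being
bounded, they tend to zero in $L^1(0,t_\star;H)$. By \eqref{IJ}, we may
therefore replace $\wa$ by $v^\ep$ inside $f$ and $q$.

\emph{Second step: the coherences.}
We have $v^\ep(t-\ep\tau)=R(-kt/\ep+k\tau)\,v(t-\ep\tau)$. Comparing
\eqref{cv} with the definition of $J_\ep$, we get
\begin{equation}\label{resc}
\|\ca(t)-J_\ep q(v^\ep)(t)\|\leq Ke^{-\gamma t/\ep}
+K\int_0^{t/\ep}e^{-\gamma\tau}\|v(t)-v(t-\ep\tau)\|\dd\tau .
\end{equation}
This tends to zero in $L^1(0,t_\star)$, by dominated convergence.

\emph{Third step: the field and the populations.}
By \eqref{Fv}, Lemma~\ref{LemAv} applies to
\begin{equation}\label{defF}
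F(t,\varphi)=f\big(R(\varphi)v(t),c[v(t)](\varphi)\big)-R(\varphi)\cF(v(t)).
\end{equation}
So we may replace $f(v^\ep,\ca)$ by $R(-kt/\ep)\cF(v)$ under $I_\ep$. The
latter function stays in a fixed compact set, and Lemma~\ref{LemGroup} allows
us to replace $S_\ep$ by $G_\ep$. Thus, up to $o(1)$ uniformly in $t$,
$S_\ep(t)w_\ini+I_\ep f(v^\ep,\ca)(t)$ equals
\begin{align*}
&G_\ep(t)w_\ini+\int_0^tG_\ep(t-t')R(-kt'/\ep)\cF(v(t'))\dd t'\\
&\qquad=m(t/\rep)+R(-kt/\ep)\Big(e^{-tD}v_\ini
+\int_0^te^{-(t-t')D}\cF(v(t'))\dd t'\Big)=\wa(t),
\end{align*}
where we used \eqref{ZF} and then \eqref{SB}.
\fin

\subsection{Stability}

\begin{theo}\label{ThStab}
Let $s>(3+d)/2$ and $\cU_\ini\in H$, and let \eqref{SB} have a solution on
$[0,t_\star]$. Assume that $\|\delta^\ep\|\to0$. Then, for $\ep$ small
enough, system \eqref{SF} has a unique solution
$\cU^\ep=(w,\rep\,c)\in\mathcal C([0,t_\star];H)$ with
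$\cU^\ep(0)=\cU_\ini+\delta^\ep$, and
$$\sup_{0\leq t\leq t_\star}\|\cU^\ep(t)-\cU^\ep_{\rm a}(t)\|
\leq K\big(\rep+\|\delta^\ep\|+r_\ep\big)\longrightarrow0 .$$
\end{theo}

\pf For fixed $\ep$, Picard's theorem gives a unique maximal solution of
\eqref{mild}, which can be continued as long as it is bounded in $H$. Put
$$X=w-\wa,\qquad Y=c-\ca,\qquad \rho_\ep=\rep+\|\delta^\ep\|+r_\ep .$$
Consider the times $t\leq t_\star$ up to which the solution exists and
$|X|_{\infty,t}\leq1$. There $w$, $\wa$ and $\ca$ are bounded. As the
nonlinearities are affine in $c$, we have, whatever the size of $Y$,
\begin{gather*}
\|f(w,c)-f(\wa,\ca)\|\leq K(\|X\|+\|Y\|),\qquad
\|q(w)-q(\wa)\|\leq K\|X\|,\\
\|g(w,c)\|+\|h(w,c)\|\leq K(1+\|Y\|).
\end{gather*}
The value $c(0)=\coh(0)/\rep$ may be large, but
$|e^{-t\Lambda/\ep}c(0)|_1\leq\ep\|c(0)\|/\gamma\leq K\rep$. Hence
\eqref{mild}, \eqref{IJ} and the definition of $r_\ep$ give
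\begin{align*}
\|X(t)\|&\leq K\big(\rho_\ep+|X|_{1,t}+|Y|_{1,t}\big),\\
|Y|_{1,t}&\leq K\big(\rho_\ep+|X|_{1,t}+\rep\,|Y|_{1,t}\big).
\end{align*}
For small $\ep$, the last term is absorbed by the left-hand side. We are left
with $\|X(t)\|\leq K(\rho_\ep+\int_0^t\|X\|)$, and Gronwall's lemma yields
$\|X(t)\|\leq K\rho_\ep$.

Next, the second equation in \eqref{mild}, multiplied by $\rep$, reads
$$\coh-e^{-t\Lambda/\ep}\coh(0)=\rep\,J_\ep\big(q(w)+h(w,\coh)\big).$$
The right-hand side has norm at most $K\rep\,(1+|\coh|_{\infty,t})$. For
small $\ep$, this gives first $|\coh|_{\infty,t}\leq K$, and then
$\|\coh(t)-e^{-t\Lambda/\ep}\coh_\ini\|\leq K\rho_\ep$.

By Proposition~\ref{PropRes}, $K\rho_\ep<1$ for small $\ep$. So $\|X\|$ never
reaches $1$ and the solution remains bounded. It therefore exists up to
$t_\star$, and the estimates hold on the whole interval.
\fin

\subsection{The statement with correctors}\label{SecCorr}

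The proof of convergence is now complete. This section only serves to put the
result in the form stated in \cite{CD10}, and we make here the additional
assumptions of that paper. Its approximate solution $\sol^\ep_\app$ is the
value at $\theta=kx/\ep$ of
\begin{equation}\label{WKB}
\cU^\ep_\app(t)=\sum_{j=0}^2\sum_{\kappa=0}^2
\ep^{j/2}e^{-\kappa\gamma t/\ep}\,
\sol^{j,\kappa}(t,T,\varphi)\Big|_{T=t/\rep,\ \varphi=-kt/\ep},
\end{equation}
where the profiles are smooth in $(t,T)$ with values in
$H^\infty(\R^3\times\T^{2d})$.

We recall what we need of their definition \cite[Section 4.4]{CD10}. Call an
expression \emph{regular} if it is formed by sums, products, derivatives, and
Fourier multipliers in $(\theta,\varphi)$ of polynomial
growth.\footnote{The multipliers involve the inverses of the nonzero numbers
$k\cdot\alpha$ and $\omega(n,n')-k\cdot\alpha$. The Diophantine hypothesis of
\cite{CD10} names only the first family, but the construction (proof of
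Proposition 4.16 there) treats both as costing finitely many derivatives. We
take the correctors in that sense. Theorem~\ref{ThStab} needs neither
condition.}
All the equations in $T$ below have $H^\infty$ data at $T=0$ which do not
depend on $t$.

\begin{itemize}
\item[(a)] $\sol^{0,0}=(w^0,0)$ is given by \eqref{w0}, $\sol^{0,2}=0$, and
$\sol^{0,1}=(0,\coh^{0,1})$ solves
\begin{equation}\label{C01}
\dT\coh^{0,1}=i\,\Pi_{\rm res}[E^0\cdot\Gamma,\coh^{0,1}]_{\rm od}.
\end{equation}
In the entry $(n,n')$, the projector $\Pi_{\rm res}$ keeps only the frequency
$\alpha$ in $\varphi$ such that $k\cdot\alpha=\omega(n,n')$. At $T=0$, this
entry of $\coh^{0,1}$ is $e^{i\alpha\cdot\varphi}\coh_\ini(n,n')$. If there
is no such $\alpha$, the entry is zero, and so is $\coh_\ini(n,n')$ by
assumption.

\item[(b)] Let $\bar\fiel$ be the $\theta$-average of $\fiel_\ini$, and $E_m$
the electric part of $m(T)$. The mean field $b$ and the populations of
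$\sol^{1,0}$ solve
\begin{align}
\label{eqb}
(\dT+M)b&=-A_x\dx Z(T)\bar\fiel,\\
\label{eqN}
\dT\pop^{1,0}&=\int_{\T^d}\Big(i\big[E_m\cdot\Gamma,c[v]\big]
-\big[E^0\cdot\Gamma,\Lambda^{-1}[E_m\cdot\Gamma,\pop^0]\big]
\Big)_{\rm d}\dd\varphi .
\end{align}
(The source in \eqref{eqN} is the Boltzmann term computed with $E^0$, minus
the one computed with $E^0-E_m$.) The other components of $\sol^{1,0}$ are
independent of $(t,T)$, or are regular expressions in $w^0$.

\item[(c)] $\Pi_{\rm res}\coh^{1,1}$ solves \eqref{C01} with an added source,
which is regular in $w^0$, $\coh^{0,1}$ and $\sol^{1,0}$. The rest of
$\sol^{1,1}$ is regular in $w^0$ and $\coh^{0,1}$, and $\sol^{1,2}=0$.

\item[(d)] Each $\sol^{2,\kappa}$ is regular in the previous profiles. The
term $\sol^{2,0}$ involves only $w^0$ and $\sol^{1,0}$, and is affine in the
latter.
\end{itemize}

\begin{lemma}\label{LemCorr}
We have $|\cU^\ep_\app-\cU^\ep_{\rm a}|_\infty\to0$.
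\end{lemma}

\pf The following bounds hold in every Sobolev norm, for every derivative in
$(t,T)$, and uniformly in $t$. By \eqref{w0}, $w^0=\mathcal O(1)$. By (b) and
(d), $\sol^{1,0}$ and $\sol^{2,0}$ are $\mathcal O(1+T)$, and only $b$ and
$\pop^{1,0}$ can be unbounded in $\sol^{1,0}$. Equation \eqref{C01} is linear
with bounded coefficients, so Gronwall's lemma and (a), (c), (d) give
$\sol^{j,\kappa}=\mathcal O(e^{KT})$ for $\kappa\geq1$.

For small $\ep$, $e^{Kt/\rep-\gamma t/\ep}\leq e^{-\gamma t/(2\ep)}$. The
terms of \eqref{WKB} with $j,\kappa\geq1$ are thus $\mathcal O(\rep)$, and so
is $\ep\sol^{2,0}$. Freezing $T=0$ in the term $(j,\kappa)=(0,1)$ turns it
into $(0,e^{-t\Lambda/\ep}\coh_\ini)$, at a cost
$K(t/\rep)e^{-\gamma t/(2\ep)}=\mathcal O(\rep)$. It remains to show that $b$
and $\pop^{1,0}$ are $o(T)$ in $H$, uniformly in $t$.

For $\pop^{1,0}$, the source in \eqref{eqN} tends to zero as $T\to\infty$,
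uniformly in $t$, by Lemma~\ref{LemDisp}. For $b$, equation \eqref{eqb} gives
$$\frac{Z(-T)b(T)-b(0)}T=-\frac1T\int_0^TZ(-T')A_xZ(T')\,\dx\bar\fiel\dd T' .$$
For $\eta\neq0$, the symbol of the averaged operator is bounded and tends to
$\sum_j(P_jA_xP_j)(0,\eta)$. Differentiating $(A(p)-j|p|)P_j(p)=0$ in $p_1$
and multiplying by $P_j$ on the left gives $P_jA_xP_j=j(p_1/|p|)P_j$, which
vanishes at $p_1=0$. Dominated convergence concludes.
\fin

\begin{cor}[{\cite[Theorem 5.2]{CD10}}, see Remark~\ref{RemRead}]
\label{CorCD}
Let $\cU^\ep_\app$ be given by \eqref{WKB} on $[0,t_\star]$. Let $s>(3+d)/2$
and $\|\delta^\ep\|\to0$. For $\ep$ small enough, system \eqref{MB} with
initial value $\sol^\ep_\app|_{t=0}+\delta^\ep(x,y,z,kx/\ep)$ has a unique
solution $\sol^\ep\in\mathcal C([0,t_\star];H^{s-d/2}(\R^3))$. It belongs to
$\mathcal C([0,t_\star];H^s(\R^3))$ if its initial value is in $H^s(\R^3)$.
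It has the form \eqref{trace}, with
$|\cU^\ep-\cU^\ep_\app|_\infty\to0$. In particular, if $s-|\mu|>(3+d)/2$,
\begin{align*}
\big\|\partial^\mu_{x,y,z}(\cU^\ep-\cU^\ep_\app)
\big\|_{L^\infty([0,t_\star]\times\R^3\times\T^d)}&\longrightarrow0,\\
\big\|(\ep\dx)^{\mu_1}\dy^{\mu_2}\dz^{\mu_3}(\sol^\ep-\sol^\ep_\app)
\big\|_{L^\infty([0,t_\star]\times\R^3)}&\longrightarrow0 .
\end{align*}
\end{cor}

\pf By Lemma~\ref{LemCorr}, $\cU^\ep_\app(0)+\delta^\ep\to\cU_\ini$ in $H$.
Theorem~\ref{ThStab} provides $\cU^\ep$, and the same lemma gives
$|\cU^\ep-\cU^\ep_\app|_\infty\to0$. The two limits follow by Sobolev's
embedding, since $\ep\dx$ acts on profiles as
$\ep\dx+k\cdot\partial_\theta$.

Now fix $\ep$. By the trace theorem, the substitution $\theta=kx/\ep$ is
bounded from $H$ to $H^{s-d/2}(\R^3)$. It preserves products and intertwines
the linear groups, so \eqref{trace} solves \eqref{MB}. This solution is
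unique because $H^{s-d/2}(\R^3)$ is an algebra. It is bounded in $L^\infty$,
so the estimate
$\|aa'\|_{H^s}\leq K(\|a\|_{L^\infty}\|a'\|_{H^s}
+\|a'\|_{L^\infty}\|a\|_{H^s})$
and Gronwall's lemma propagate $H^s(\R^3)$ regularity up to $t_\star$.
\fin

\section{The Transverse Magnetic case}\label{SecTM}

We now restrict \eqref{MB} to functions independent of $z$, with
$B=(B_x,B_y,0)$, and with $E$ and $\Gamma$ directed along the $z$-axis.
Accordingly, $H=H^s(\R^2\times\T^d)$ with $s>(2+d)/2$. The setting of
\cite[Section 6]{CD10} includes the following conditions.
\begin{itemize}
\item[(i)] $|k\cdot\beta|^{-1}$ grows at most polynomially on
$\Z^d\setminus\{0\}$, and $v\in\mathcal C^\infty([0,t_\star];H^\infty)$.
\item[(ii)] The only nonzero component of the initial mean field $\bar\fiel$
is $\bar B_y$, and $\dx\bar B_y=\dy\psi$ for some $\psi\in H^\infty(\R^2)$
(called $B^1_{x,0}$ there).
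\end{itemize}
It is also assumed there that $\coh_\ini=0$, which we do not need.

\begin{theo}\label{ThTM}
Assume {\rm (i)}, {\rm (ii)} and $\|\delta^\ep\|=\mathcal O(\rep)$. Then the
conclusion of Theorem~\ref{ThStab} holds, with
$|\cU^\ep-\cU^\ep_{\rm a}|_\infty\leq K\rep$.
\end{theo}

\pf The stability argument does not depend on the dimension, so it suffices
to show that $r_\ep=\mathcal O(\rep)$. We follow the proof of
Proposition~\ref{PropRes}. By (ii), $M\bar\fiel=0$, so $m=0$ and the first
step is void. Since $v$ is Lipschitz, \eqref{resc} is $\mathcal O(\ep)$ in
$L^1(0,t_\star)$.

In the third step, the function $R(-\varphi)F$ given by \eqref{defF} is
smooth with values in $H^\infty$. Its Fourier coefficients decay rapidly in
$\mathcal C^1([0,t_\star];H^{s+1})$, so by (i) the bounds \eqref{ibp} sum to
$\mathcal O(\rep)$. By (i) and \eqref{symb}, $S_\ep(t)-G_\ep(t)$ is
$\mathcal O(\rep)$ on bounded subsets of $H^\infty$ with zero mean field.
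This covers $R(\varphi)\cF(v)$ and $w_\ini-\bar\fiel$. Lastly,
$G_\ep(t)\bar\fiel=\bar\fiel$, while by (ii) the field
$B=(\rep\,\psi,\bar B_y,0)$, $E=0$ lies in the kernel of $L_\ep$. Hence
$\|S_\ep(t)\bar\fiel-\bar\fiel\|\leq2\rep\,\|\psi\|$.
\fin

In this case the correctors of \cite{CD10} do not depend on $T$, and so
contribute $\mathcal O(\rep)$. Arguing as for Corollary~\ref{CorCD}, we
recover \cite[Theorem 6.3]{CD10}, again with the corrections of
Remark~\ref{RemRead}.

\end{document}
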